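\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Local gradient estimate on Finsler manifolds]{A short proof of the local gradient estimate for harmonic functions on Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of C.~Xia's local gradient estimate for positive harmonic functions on Finsler measure spaces with weighted Ricci curvature bounded below. The Bochner formula is tested against the part of a power of the gradient that lies above a cone. The Poincar\'e inequality, the covering arguments, the Sobolev inequality and Moser's iteration are replaced by one average over geodesics and one ordinary differential inequality.
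\end{abstract}

\section{Introduction}

A lower bound for the Ricci curvature limits how fast a positive harmonic function can vary. This was discovered by Yau \cite{Y}, and its local form is due to Cheng-Yau \cite{CY}.

\medskip
\noindent{\bf Theorem A} (\cite{Y,CY}). {\it On a complete Riemannian $n$-manifold with $Ric\geq -K$, $K\geq 0$, a positive harmonic function $u$ on $B_{2R}(p)$ satisfies
$$|\nabla\log u|\leq C(n)\frac{1+\sqrt K R}{R}\quad\hbox{in }B_R(p).$$}

C.~Xia \cite{X} extended Theorem A to Finsler measure spaces $(M,F,m)$. There the Laplacian $\Delta_m$ is nonlinear, and the role of the Ricci curvature is played by Ohta's weighted Ricci curvature $Ric_N$ \cite{Oh1}. The structure $F$ is required to be \textit{uniformly smooth} and \textit{uniformly convex}: for some constants $0<\lambda\leq\Lambda<\infty$, its fundamental tensor satisfies
\begin{equation}\label{unif}
\lambda F^2(W)\leq g_V(W,W)\leq\Lambda F^2(W)
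\end{equation}
whenever $V,W$ are tangent at the same point and $V\neq0$. The purpose of this paper is to give a simpler proof of his theorem.

\begin{theorem}[\cite{X}]\label{main}
Suppose that $(M^n,F,m)$ is a forward geodesically complete Finsler measure space with smooth measure, that \eqref{unif} holds, and that $Ric_N\geq-K$ with $N\in[n,\infty)$ and $K\geq0$. If $u>0$ is a weak solution of $\Delta_m u=0$ in the forward ball $B^+_{2R}(p)$, then
$$\max\{F(\nabla\log u),F(\nabla(-\log u))\}\leq C\frac{1+\sqrt KR}{R}\quad\hbox{in }B^+_R(p),$$
where $C$ depends only on $N$, $\lambda$ and $\Lambda$.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item[(i)] We do not assume that $F$ is reversible. In \cite{X} the manifold is taken to be noncompact; this plays no role below.
\item[(ii)] Apart from basic Finsler geometry, we quote three results: the interior regularity of harmonic functions, the Bochner formula, and the comparison of volume elements along a geodesic. They are Theorems \ref{reg}, \ref{BW} and \ref{BG}. All three are also used in \cite{X}, and no result proved in \cite{X} is used here.
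\end{itemize}

\medskip
The maximum principle argument of Cheng-Yau does not carry over directly. The Bochner formula involves the linearization of $\Delta_m$ at the solution, and $Ric_N$ gives no evident control of this operator on a distance function. Shen-Zhu \cite{SZ} obtain local estimates for a parabolic equation from a comparison theorem for such operators, but they assume bounds on a mixed Ricci curvature and on some non-Riemannian curvatures.

Following Wang-Zhang \cite{WZ}, the proof in \cite{X} is therefore integral. It establishes a weak Poincar\'e inequality, improves it by a Whitney covering, and deduces a Sobolev inequality. It then proves an $L^\beta$ bound for the gradient with $\beta$ of order $1+\sqrt KR$, and runs Moser's iteration from this exponent. Q.~Xia \cite{QX} treats $p$-harmonic functions by the same scheme. Cheng-Feng \cite{CF} and Cheng-Liu-Zhang \cite{CLZ}, who assume bounds on $Ric_\infty$ and on the distortion, reach gradient estimates through mean value and Harnack inequalities. These again rest on the Poincar\'e and Sobolev inequalities and on Moser's iteration.

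Our argument goes as follows. We pass to a ball of radius $r\leq K^{-1/2}$ on which $F(\nabla\log u)$ is at most twice its value $a$ at the center. The task is to bound $ar$. Consider the set where a fixed power of $F(\nabla\log u)/a$ exceeds a cone over the center. The equation for $\log u$ shows that this set fills at most a fraction $C(ar)^{-2}$ of the ball. The Bochner formula and a Faber-Krahn inequality show that it fills at least a fixed fraction. Comparing the two gives the theorem. Since the Faber-Krahn inequality is needed only in $L^1$ and only for small sets, it has a direct proof of a few lines.

The individual devices are classical. The choice of the ball is the usual point-picking argument; compare \cite{PQS}. The test of the equation for $\log u$ goes back to Moser \cite{Mo}, and a high power of the gradient absorbs the first order term in the Bochner formula also in \cite{WZ,X}. Truncation at varying levels is De Giorgi's method \cite{DG}, which we use in the differential form of Ladyzhenskaya-Ural'tseva \cite[Chapter 2, \S5]{LU}. Averaging over geodesics is the idea behind Buser's inequality \cite{Bu}, the segment inequality of Cheeger-Colding \cite{CC}, the pseudo-Poincar\'e inequalities in \cite{SC}, and \cite[Lemma 3.1]{X}. Our contribution is the way these devices are combined.

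As in \cite{X}, the Harnack inequality and the Liouville property follow at once.

\begin{corollary}[\cite{X}]\label{cor1}
In the setting of Theorem \ref{main},
$$\sup_{B^+_R(p)}u\leq e^{2C(1+\sqrt KR)}\inf_{B^+_R(p)}u.$$
\end{corollary}

\begin{corollary}[\cite{X}]\label{cor2}
If $K=0$ in Theorem \ref{main}, then a harmonic function on $M$ is constant provided that it is positive or grows like $o(d(p,\cdot))$.
\end{corollary}

Section 2 fixes the notation and records the analytic facts we quote. Section 3 proves the Faber-Krahn inequality, and Section 4 proves Theorem \ref{main} and the corollaries.

\section{Preliminaries on Finsler geometry}

General references for this section are \cite{BCS,Oh1,OS1,OS2}.

\subsection{Finsler measure spaces}

Let $M^n$ be a connected manifold with a smooth positive measure $m$. A \textit{Finsler structure} $F:TM\to[0,\infty)$ is positively $1$-homogeneous and smooth off the zero section, and the fiberwise Hessian $g_V=(g_{ij}(V))$ of $\frac12F^2$ is positive definite at each $V\neq0$. One has $g_V(V,V)=F^2(V)$. We omit base points from the notation.

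The distance $d_x(y)=d(x,y)$ is the infimum of the lengths of curves from $x$ to $y$, and $B^+_r(x)=\{d_x<r\}$. By the Hopf-Rinow theorem, forward geodesic completeness is equivalent to the compactness of all the sets $\{d_x\leq r\}$, and it implies that minimal geodesics exist.

The \textit{dual norm} is $F^*(\xi)=\sup_{W\neq0}\xi(W)/F(W)$. The function $d_x$ is locally Lipschitz, with $F^*(Dd_x)\leq1$ a.e. Taking $V=-W$ in \eqref{unif} gives $F(-W)\leq\sqrt\Lambda F(W)$, and hence
\begin{equation}\label{rev}
d(y,x)\leq\sqrt\Lambda\,d(x,y),\qquad F^*(-\xi)\leq\sqrt\Lambda\,F^*(\xi).
\end{equation}
In particular, the \textit{reversed structure} $\bar F(W)=F(-W)$ is forward complete if $F$ is.

For $V\neq0$, let $\langle\xi,\xi'\rangle_V=g^{ij}(V)\xi_i\xi'_j$ be the inner product dual to $g_V$, and let $|\cdot|_V$ be its norm. Dualizing \eqref{unif}, and using that $|\cdot|_V$ is even, we get
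\begin{equation}\label{ell}
\Lambda^{-1/2}F^*(\pm\xi)\leq|\xi|_V\leq\lambda^{-1/2}F^*(\xi).
\end{equation}

\subsection{Gradient and Finsler-Laplacian}

The \textit{gradient} of a function $v$ is the vector with $g_{\nabla v}(\nabla v,\cdot)=Dv$ where $Dv\neq0$, and is zero elsewhere. Thus $F(\nabla v)=F^*(Dv)$, and where $Dv\neq 0$,
$$\xi(\nabla v)=\langle\xi,Dv\rangle_{\nabla v},\qquad |Dv|_{\nabla v}=F(\nabla v).$$
The \textit{Finsler-Laplacian} $\Delta_mv={\rm div}_m\nabla v$ of $v\in W^{1,2}_{\rm loc}$ is defined by
$$\int\phi\,\Delta_mv\,dm=-\int D\phi(\nabla v)\,dm,\qquad\phi\in C_0^\infty.$$

\begin{theorem}[\cite{OS1}, Section 4]\label{reg}
A weak solution of $\Delta_mu=0$ in an open set belongs to $W^{2,2}_{\rm loc}\cap C^1$ there.
\end{theorem}

\subsection{Weighted Ricci curvature and Bochner-Weitzenb\"ock formula}

Let $Ric$ be the trace of the flag curvature. Along the geodesic $\gamma$ with $\dot\gamma(0)=V\neq0$, write $dm=e^{-\Psi(t)}d{\rm vol}_{g_{\dot\gamma(t)}}$. For $N>n$ one sets
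$$Ric_N(V)=Ric(V)+\Psi''(0)-\frac{\Psi'(0)^2}{N-n},$$
and $Ric_n$ is the limit as $N\downarrow n$. The condition $Ric_N\geq-K$ means that $Ric_N(V)\geq-KF^2(V)$ for all $V$. It holds for $\bar F$ if it holds for $F$. It also persists when $N$ is increased, so we assume from now on that $N\geq2$.

The following is the integrated Bochner inequality of Ohta-Sturm. It does not require completeness.

\begin{theorem}[\cite{OS2}, Theorem 3.6]\label{BW}
Assume $Ric_N\geq-K$ on an open set $\Omega$. Let $v\in W^{2,2}_{\rm loc}(\Omega)\cap C^1(\Omega)$ satisfy $\Delta_mv\in W^{1,2}_{\rm loc}(\Omega)$, and put $f=F^2(\nabla v)$. Then
$$-\frac12\int_{\{f>0\}}\langle D\eta,Df\rangle_{\nabla v}\,dm\geq\int_\Omega\eta\Big(D(\Delta_mv)(\nabla v)-Kf+\frac{(\Delta_mv)^2}{N}\Big)dm$$
for every bounded $\eta\geq0$ in $W^{1,2}$ with compact support in $\Omega$.
\end{theorem}

\section{Local Faber-Krahn inequality}

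In this section $(M,F,m)$ is as in Theorem \ref{main}. Fix $x\in M$. For a unit vector $\theta\in T_xM$, let $\ell_0(\theta)\in(0,\infty]$ be the distance to the cut point in the direction $\theta$. The polar coordinates $(\ell,\theta)\mapsto\exp_x(\ell\theta)$, $0<\ell<\ell_0(\theta)$, parametrize a set of full measure. Each point of this set is reached from $x$ by exactly one minimal geodesic. In these coordinates we write $dm=\sigma(\ell,\theta)\,d\ell\,d\theta$. Let $s(\ell)=k^{-1}\sinh(k\ell)$ with $k=\sqrt{K/(N-1)}$, and $s(\ell)=\ell$ if $K=0$.

We use the infinitesimal Bishop-Gromov theorem. Since $\Delta_md_x=\partial_\ell\log\sigma$, it is the same statement as the Laplacian comparison theorem of \cite{OS1}.

\begin{theorem}[\cite{Oh1}, Theorem 7.3 and its proof]\label{BG}
For each $\theta$, the function $\sigma(\ell,\theta)/s(\ell)^{N-1}$ is nonincreasing on $(0,\ell_0(\theta))$.
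\end{theorem}

The aim of this section is the following inequality.

\begin{theorem}\label{FK}
There are $\delta,C_1>0$, depending only on $N$ and $\Lambda$, with the following property. Let $B=B^+_r(q)$ with $Kr^2\leq1$, and let $E\subset B$ be a Borel set with $m(E)\leq\delta\,m(B)$. If $\psi\in W^{1,2}(M)$ is nonnegative and vanishes outside $E$, then
$$\int_M\psi\,dm\leq C_1r\Big(\frac{m(E)}{m(B)}\Big)^{1/N}\int_MF^*(-D\psi)\,dm.$$
\end{theorem}

We first restate Theorem \ref{BG} as a measure contraction property, in the sense of \cite{Oh2,St}. Let $\gamma_{xy}:[0,1]\to M$ be the minimal geodesic from $x$ to $y$ whenever it is unique. For fixed $x$ it is defined for a.e.\ $y$. Applying this to $\bar F$, we see that for fixed $y$ it is defined for a.e.\ $x$. It depends continuously on $(x,y)$ where it is defined. By \eqref{rev},
$$d(x,y)<L:=(1+\sqrt\Lambda)r\qquad\hbox{for }x,y\in B.$$
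Put $\kappa=\exp\big((1+\sqrt\Lambda)\sqrt{N-1}\big)$.

\begin{lemma}\label{MCP}
For every Borel function $h\geq0$ on $M$ and every $t\in(0,1)$,
\begin{align}
\int_Bh(\gamma_{xy}(t))\,dm(y)&\leq\kappa\,t^{-N}\int_Mh\,dm\qquad(x\in B),\label{mcp1}\\
\int_Bh(\gamma_{xy}(t))\,dm(x)&\leq\kappa\,(1-t)^{-N}\int_Mh\,dm\qquad(y\in B).\label{mcp2}
\end{align}
\end{lemma}

\begin{proof}
Use polar coordinates at $x$, and let $\ell<\min\{L,\ell_0(\theta)\}$. Theorem \ref{BG} and the inequalities $z\leq\sinh z\leq ze^z$ give
$$\sigma(\ell,\theta)\leq t^{1-N}e^{\sqrt{(N-1)K}L}\sigma(t\ell,\theta)\leq\kappa\,t^{1-N}\sigma(t\ell,\theta).$$
If $y=\exp_x(\ell\theta)$, then $\gamma_{xy}(t)=\exp_x(t\ell\theta)$. So the left side of \eqref{mcp1} is at most
$$\kappa\,t^{1-N}\iint_{\{\ell<\ell_0(\theta)\}}h(\exp_x(t\ell\theta))\,\sigma(t\ell,\theta)\,d\ell\,d\theta,$$
and the substitution $\ell'=t\ell$ proves \eqref{mcp1}. Run backwards, $\gamma_{xy}$ is the minimal $\bar F$-geodesic from $y$ to $x$, and its $\bar F$-length is $d(x,y)<L$. The same computation for $\bar F$ therefore proves \eqref{mcp2}.
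\end{proof}

\noindent\textit{Proof of Theorem \ref{FK}.}
Let $0\leq\phi\in C_0^\infty(M)$ and $0<\varepsilon\leq\frac12$. For a.e.\ $(x,y)\in E\times B$,
$$\phi(x)\leq\phi(\gamma_{xy}(\varepsilon))+L\int_0^\varepsilon F^*(-D\phi)(\gamma_{xy}(t))\,dt.$$
Integrate over $E\times B$. On the right, estimate the first term by \eqref{mcp1} and the second by \eqref{mcp2}. After division by $m(B)$ this gives
$$\int_E\phi\,dm\leq\kappa\,\varepsilon^{-N}\frac{m(E)}{m(B)}\int_M\phi\,dm+2^N\kappa L\varepsilon\int_MF^*(-D\phi)\,dm.$$
By mollification the same holds with $\psi$ in place of $\phi$, and then the left side is $\int_M\psi\,dm$. We may assume $m(E)>0$. Take
$$\delta=\frac{1}{2^{N+1}\kappa},\qquad\varepsilon=\Big(\frac{2\kappa\,m(E)}{m(B)}\Big)^{1/N}\leq\frac12.$$
The first term on the right becomes $\frac12\int_M\psi\,dm$, and absorbing it proves the theorem.
\qed

\section{Proof of Theorem \ref{main}}

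Let $v=\log u$ and $f=F^2(\nabla v)$. By Theorem \ref{reg}, $v\in W^{2,2}_{\rm loc}\cap C^1$ and $f\in W^{1,2}_{\rm loc}\cap C^0$ in $B^+_{2R}(p)$. Since $\nabla v=\nabla u/u$,
\begin{equation}\label{eqv}
\Delta_mv=-f.
\end{equation}
The theorem will follow from the next lemma by a suitable choice of ball.

\begin{lemma}\label{key}
Let $B=B^+_r(q)$ have compact closure in $B^+_{2R}(p)$, let $Kr^2\leq1$, and put $a=\sqrt{f(q)}$. If $f\leq4a^2$ in $B$, then $ar\leq C_0$, where $C_0=C_0(N,\lambda,\Lambda)$.
\end{lemma}

\begin{proof}
We may assume that $ar\geq2\sqrt N$. Multiplying $m$ by a constant, we may also assume that $m(B)=1$. Put
$$w=(f/a^2)^{N+1},\qquad A=4^{N+1},$$
so that $w(q)=1$ and $w\leq A$ in $B$. For $t\geq\frac12$, define on $B$
$$\psi_t=\Big(w-\frac{2A}{r}d_q-t\Big)_+,\qquad E_t=\{\psi_t>0\}.$$
On $E_t$ we have $2Ad_q/r<A$ and $w>\frac12$. Hence
\begin{equation}\label{onE}
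d_q<\frac r2\quad\hbox{and}\quad f>\frac{a^2}{2}\geq2NK\qquad\hbox{on }E_t.
\end{equation}
In particular, $\psi_t$ extends by zero to a continuous function in $W^{1,2}(M)$ with compact support in $B$. We bound $m(E_{1/2})$ from above and from below.

\medskip
\noindent\textit{Step 1. The upper bound.}
Let $\zeta=(1-d_q/r)_+$. By \eqref{rev}, $F^*(D\zeta)\leq\sqrt\Lambda/r$. Testing \eqref{eqv} with $\zeta^2$ gives
$$\int_B\zeta^2f\,dm=2\int_B\zeta\,D\zeta(\nabla v)\,dm\leq\frac{2\sqrt\Lambda}{r}\Big(\int_B\zeta^2f\,dm\Big)^{1/2},$$
so $\int_B\zeta^2f\,dm\leq4\Lambda/r^2$. By \eqref{onE}, $\zeta^2f\geq a^2/8$ on $E_{1/2}$. Therefore
\begin{equation}\label{upper}
m(E_{1/2})\leq\frac{32\Lambda}{(ar)^2}.
\end{equation}

\medskip
\noindent\textit{Step 2. The Bochner formula.}
In this step all integrals are over $E_t$, where $\nabla v\neq0$, and $\langle\cdot,\cdot\rangle$, $|\cdot|$ are taken with respect to $g_{\nabla v}$. Note that $D\psi_t=0$ a.e.\ outside $E_t$. Theorem \ref{BW} with $\eta=f^N\psi_t$, together with \eqref{eqv}, gives
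$$\int\langle D(f^N\psi_t),Df\rangle\,dm\leq\int f^N\psi_t\Big(2\langle Df,Dv\rangle+2Kf-\frac{2f^2}{N}\Big)dm.$$
Since $|Dv|^2=f$, and by \eqref{onE},
$$2\langle Df,Dv\rangle\leq\frac{N|Df|^2}{f}+\frac{f^2}{N},\qquad 2Kf\leq\frac{f^2}{N}.$$
So the right side is at most $N\int f^{N-1}\psi_t|Df|^2dm$. The same term appears on the left when $D(f^N\psi_t)$ is expanded. What remains is $\int f^N\langle D\psi_t,Df\rangle\,dm\leq0$, that is,
$$\int\langle D\psi_t,Dw\rangle\,dm\leq0.$$
On $E_t$ we have $Dw=D\psi_t+\frac{2A}{r}Dd_q$, and $|Dd_q|\leq\lambda^{-1/2}$ by \eqref{ell}. Consequently
$$\Big(\int|D\psi_t|\,dm\Big)^2\leq m(E_t)\int|D\psi_t|^2dm\leq m(E_t)\,\frac{2A}{r\sqrt\lambda}\int|D\psi_t|\,dm.$$
Using \eqref{ell} once more, we obtain
\begin{equation}\label{energy}
\int F^*(-D\psi_t)\,dm\leq\frac{2A}{r}\sqrt{\frac\Lambda\lambda}\;m(E_t).
\end{equation}

\medskip
\noindent\textit{Step 3. The lower bound.}
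Let $\delta$ and $C_1$ be as in Theorem \ref{FK}, and suppose that $m(E_{1/2})\leq\delta$. The function
$$I(t)=\int_B\psi_t\,dm=\int_t^\infty m(E_\tau)\,d\tau$$
is Lipschitz, with $I'(t)=-m(E_t)$ a.e. It is positive on $[\frac12,1)$, because $\psi_t$ is continuous and $\psi_t(q)=1-t$. Theorem \ref{FK} and \eqref{energy} give
$$I(t)\leq C_2\,m(E_t)^{\frac{N+1}{N}},\qquad C_2=2AC_1\sqrt{\Lambda/\lambda}.$$
Hence, a.e.\ on $[\frac12,1)$,
$$-\frac{d}{dt}I^{\frac1{N+1}}=\frac{m(E_t)}{(N+1)I^{\frac N{N+1}}}\geq c:=\frac{1}{(N+1)C_2^{\frac N{N+1}}}.$$
Integration yields $I(\frac12)\geq(c/2)^{N+1}$, while $I(\frac12)\leq A\,m(E_{1/2})$. Thus in all cases
$$m(E_{1/2})\geq\min\big\{\delta,\ A^{-1}(c/2)^{N+1}\big\}.$$
The right side depends only on $N$, $\lambda$ and $\Lambda$. Together with \eqref{upper}, this bounds $ar$.
\end{proof}

To prove Theorem \ref{main}, fix $x\in B^+_R(p)$ with $f(x)>0$ and put
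$$R_0=\frac{R}{1+\sqrt KR}.$$
Then $KR_0^2\leq1$, and the compact set $\{d_x\leq R_0\}$ lies in $B^+_{2R}(p)$. Let $q$ be a maximum point of $(R_0-d_x)\sqrt f$ on this set, and put
$$r=\tfrac12\big(R_0-d_x(q)\big)>0,\qquad a=\sqrt{f(q)}.$$
The maximum value is $2ar$. In $B^+_r(q)$ the triangle inequality gives $R_0-d_x>r$, and hence $\sqrt f\leq2a$. So Lemma \ref{key} applies, and
$$R_0\sqrt{f(x)}\leq2ar\leq2C_0.$$
This is the required bound for $F(\nabla\log u)$. Finally, \eqref{rev} gives
$$F(\nabla(-\log u))=F^*(-Dv)\leq\sqrt\Lambda\,F(\nabla\log u),$$
which completes the proof.
\qed

\medskip
\noindent\textit{Proof of Corollary \ref{cor1}.}
A minimal geodesic from $p$ to $y\in B^+_R(p)$ stays in $B^+_R(p)$. Integrating $\pm Dv$ along it gives $|v(y)-v(p)|\leq C(1+\sqrt KR)$.
\qed

\medskip
\noindent\textit{Proof of Corollary \ref{cor2}.}
If $u>0$, let $R\to\infty$ in Theorem \ref{main}. In the other case, put $S_R=\sup_{B^+_{2R}(p)}|u|$ and apply the theorem to $u+S_R+1$. This gives $F(\nabla u)\leq C(2S_R+1)/R$ in $B^+_R(p)$, and the right side tends to $0$ as $R\to\infty$.
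\qed

\end{document}
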